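# The width of the resonances of a weakly confined diffusion with small noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein and Zitt showed that a small-noise diffusion in a potential growing like $|x|^a$, $0<a<1$, has resonances in place of the usual exponentially small eigenvalues. They bounded the imaginary parts by $e^{-S(h)/h}$, with $S(h)\to\infty$. Under their hypotheses at infinity, and with no assumption on the critical points, we prove that every low-energy resonance $z$ in a sector about the positive axis satisfies
$$\log\frac1{|\operatorname{Im}z|}\asymp h^{-1}(\operatorname{Re}z)^{-a/(2-2a)}.$$
The widths of the metastable resonances are therefore nonzero and doubly exponentially small. We also count these resonances exactly. For potentials that are radial near infinity, we compute the leading term of the width, including its prefactor.

## 1. Introduction

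### 1.1 Setting

Let $d\ge1$ and let $F\in C^\infty(\mathbb R^d;\mathbb R)$ tend to $+\infty$ at infinity. The diffusion $dX_t=-2\nabla F(X_t)\,dt+\sqrt{2h}\,dB_t$ has generator $\mathcal L=h\Delta-2\nabla F\cdot\nabla$. We study
$$H=e^{-F/h}(-h\mathcal L)e^{F/h}=-h^2\Delta+V_h,\qquad V_h=|\nabla F|^2-h\Delta F,$$
under the following standing assumption.

**(H)** There are $\gamma\in(0,2)$ and $R_0,\beta,c_0,C_0>0$ such that, for all small $h\ge0$:

- $V_h$ extends holomorphically to $\{x\in\mathbb C^d:|\operatorname{Re}x|>R_0,\ |\operatorname{Im}x|<\beta|\operatorname{Re}x|\}$, and $|V_h|\le C_0|x|^{-\gamma}$ there;
- $-x\cdot\nabla V_h\ge c_0|x|^{-\gamma}$ for real $x$ with $|x|>R_0$.

Up to normalisation, these are the hypotheses at infinity of [KZ]. (The lower bound on the radial derivative is printed there without the factor $|x|$; the form above is the one used in their proof.) Put
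$$a=1-\frac\gamma2,\qquad \kappa=\frac a\gamma=\frac{a}{2(1-a)}.$$
For example, (H) holds if $F=|x|^aG(x/|x|)$ near infinity, with $G>0$ real analytic.

Write $B_r=\{|x|<r\}$ and $A(r,r')=\{r<|x|<r'\}$. Fix a small $\theta>0$ and a smooth nondecreasing function $g$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $L\ge2R_0$, let $H_L$ be the operator on $L^2(\mathbb R^d)$, with domain $H^2$, obtained from $H$ by the complex scaling $x\mapsto e^{i\theta g(|x|/L)}x$.

We use the following standard facts [Hu, HM, Sj], valid in the sector $\{z\ne0:|\arg z|<2\theta\}$.

- The operator $H_L-z$ is Fredholm of index zero.
- The spectrum of $H_L$ is discrete and lies in $\operatorname{Im}z\le0$. The eigenvalues and their algebraic multiplicities do not depend on the scaling. They are the *resonances* of $H$.
- For $\operatorname{Im}z>0$, the resolvents of $H_L$ and $H$ agree between cutoffs supported in $B_L$.

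If $F$ is a Morse function, order its $n+1$ local minima by their values, breaking ties arbitrarily. The *depth* of a minimum $m$ other than the first is the infimum of $\max F-F(m)$ over paths from $m$ to an earlier minimum. Label the minima $m_0,\dots,m_n$ so that $m_0$ is the first one and the depths satisfy $S_1\ge\dots\ge S_n>0$. We sometimes assume:

**(G)** $F$ is Morse, its critical values are distinct, and $S_1>\dots>S_n$.

### 1.2 Previous results

For distinct depths, Klein and Zitt [KZ] construct resonances $z_j$ with
$$\log\operatorname{Re}z_j\sim-2S_j/h,\qquad |\operatorname{Im}z_j|\le e^{-S(h)/h},\qquad S(h)\to\infty .$$
With the same error, $\operatorname{Re}z_j$ is a Dirichlet eigenvalue in a ball of radius $\asymp h^{-1/\gamma}$. In their proof, $S(h)$ is the Agmon distance to the boundary of that ball, which is of order $h^{-\kappa}$. They give no lower bound on the width. To my knowledge this is still the best result for these resonances.

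Three neighbouring regimes are well understood.

- For confining $F$, the small eigenvalues obey the Eyring–Kramers law [BGK, HKN, HHS, Mi].
- Near a fixed positive energy, asymptotics and optimal lower bounds for widths of shape resonances are proved in [HS, FLM, DM]. A general lower bound $e^{-C/h}$ is due to Burq [Bu]; see [Da, GS] for the corresponding resolvent estimates.
- For fixed $h$, the threshold behaviour for slowly decaying positive potentials is studied in [Ya, Na, Wa]. Under a virial condition, Wang [Wa] proves that resonances do not accumulate at zero in a sector.

In our problem the energy tends to the threshold exponentially fast as $h\to0$, and the barrier is exponentially long.

### 1.3 New results

Let $D_L$ be the Dirichlet realisation of $H$ in $B_L$, with eigenvalues $\lambda_0(L)<\lambda_1(L)\le\cdots$.

**Theorem 1.** Assume (H). There are positive constants $\delta,\epsilon,E_0,L_*,c,C$ such that the following holds for all small $h$, with $\Sigma=\{\operatorname{Re}z>0,\ |\operatorname{Im}z|\le\delta\operatorname{Re}z\}$.

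**(a)** Every resonance in $\Sigma$ satisfies $\operatorname{Re}z\ge e^{-C/h}$. We may therefore list these resonances with multiplicity as $z_1,z_2,\dots$, by nondecreasing real part.

**(b)** Let $L\ge L_*$ and $k\ge1$. If $\lambda_k(L)\le\epsilon L^{-\gamma}$, then $z_k$ exists. If either $\lambda_k(L)$ or $\operatorname{Re}z_k$ is at most $\epsilon L^{-\gamma}$, then
$$|z_k-\lambda_k(L)|\le e^{-cL^a/h}.$$

**(c)** Every resonance $z\in\Sigma$ with $E=\operatorname{Re}z\le E_0$ satisfies
$$\exp\Big(-\frac{C}{hE^{\kappa}}\Big)\le-\operatorname{Im}z\le\exp\Big(-\frac{c}{hE^{\kappa}}\Big).$$

**Corollary 2.** If $F$ is also Morse, then for some $c>0$ there are exactly $n$ resonances in $\Sigma\cap\{\operatorname{Re}z\le ch\}$, and
$$\operatorname{Re}z_j\asymp he^{-2S_j/h},\qquad \log\frac1{|\operatorname{Im}z_j|}\asymp h^{-1-\kappa}e^{2\kappa S_j/h}.$$
Under (G), let $s_j$ be the saddle point at height $F(m_j)+S_j$, and let $-\nu_j$ be the negative eigenvalue of $F''(s_j)$. Then
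$$\operatorname{Re}z_j=\frac{h\nu_j}{\pi}\sqrt{\frac{\det F''(m_j)}{|\det F''(s_j)|}}\;e^{-2S_j/h}(1+O(h)).\tag{1}$$

Thus the exponent $h^{-1-\kappa}$ of [KZ] is improved by the exponentially large factor $e^{2\kappa S_j/h}$, and the new exponent is optimal up to a constant.

Now suppose that $F=F(r)$ is radial for $r=|x|\ge R_0$. No symmetry is required inside $B_{R_0}$. This includes the reference case of [KZ], where $F=|x|^a$ near infinity. Let $p=F'(r)$, define $R=R(E)$ by $p(R)^2=E$, and set
$$\mathcal A(E)=F(R_0)+\int_{R_0}^R\sqrt{p^2-E}\,dr,\qquad \rho(E)=R_0\exp\int_{R_0}^R\frac{p\,dr}{r\sqrt{p^2-E}}.$$

Under (G), let $\Theta_k\subset\mathbb S^{d-1}$ be the set of directions $\omega$ such that gradient descent from $R_0\omega$ converges to $m_k$. Let $\omega_k$ be its surface measure (counting measure if $d=1$). Fix small closed balls $N_k$ centred at $m_k$, on which $F''>0$. Let $P_{jk}=P_{jk}(h)$ be the probability that the diffusion started at $m_k$ hits $N_j$ before $N_0\cup\dots\cup N_{j-1}$. Put
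$$\Omega_j=\sum_k\omega_kP_{jk}^2=\omega_j+\sum_{k>j}\omega_kP_{jk}^2 .$$

**Theorem 3.** Assume (H), and that $F$ is radial for $|x|\ge R_0$.

**(a)** For $E_0$ small enough, the resonances of Theorem 1(c) satisfy, uniformly,
$$h\log|\operatorname{Im}z|=-2\mathcal A(E)+O(1).$$

**(b)** Under (G), for $1\le j\le n$ and $E=\operatorname{Re}z_j$,
$$-\operatorname{Im}z_j=(\Omega_j+o(1))\,\frac{h\sqrt{E\det F''(m_j)}}{2(\pi h)^{d/2}}\;\rho(E)^{d-1}\,e^{-2(\mathcal A(E)-F(m_j))/h}.$$

Part (b) is an asymptotic equivalent whenever $\omega_j>0$. This is automatic if $F$ has no local maximum: the unstable manifolds are then null sets, so every basin contains an orbit coming from infinity. For a double well, $\Omega_1=\omega_1$ is the solid angle of the basin of the metastable minimum.

If $F=|x|^a$ near infinity, direct integration gives
$$\mathcal A(E)=\frac{a^{2/\gamma}}{\gamma}\,\mathrm B\big(\kappa,\tfrac32\big)E^{-\kappa}+O(E),\qquad \rho(E)\sim(4a^2/E)^{1/\gamma},$$
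where $\mathrm B$ is the Beta function. For $a=1/2$, this yields
$$-\operatorname{Im}z_j=(\Omega_j+o(1))\,\frac{h\sqrt{\det F''(m_j)}}{2(\pi h)^{d/2}}\;E^{3/2-d}\exp\Big(\frac{2F(m_j)}h-\frac{\pi}{4h\sqrt E}\Big).$$

For potentials that are not radial near infinity, we do not determine the best constants in Theorem 1(c).

## 2. Two estimates

Throughout, $h$ is small. In Sections 2 and 3, constants are independent of $h$, $z$ and $L$. Every power of $L/h$ is $o(e^{cL^a/h})$ as $h\to0$, uniformly in $L\ge1$.

We may enlarge $R_0$, since this changes $\mathcal A$ and $\log\rho$ only by $O(E)$. Integrating the second condition in (H) from infinity gives $V_h\ge c|x|^{-\gamma}$ for $|x|\ge R_0$. In particular $|\nabla F|\asymp|x|^{a-1}$ there. Following gradient descent from $x$ down to $B_{R_0}$ gives $F(x)\ge c|x|^a-C$.

Cauchy's estimates give $\partial^\alpha V_h=O(|x|^{-\gamma-|\alpha|})$ in a smaller cone. If $\theta$ is small, Taylor's formula then gives
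$$\operatorname{Re}V_h(e^{i\vartheta}x)\ge c|x|^{-\gamma},\qquad-\operatorname{Im}V_h(e^{i\vartheta}x)\ge c\vartheta|x|^{-\gamma}\tag{2}$$
for $|x|\ge R_0$ and $0\le\vartheta\le\theta$.

Fix $0\le W\in C_c^\infty(B_{2R_0})$ with $V_h+W\ge c\langle x\rangle^{-\gamma}$. Define
$$\Sigma_L=\{0<\operatorname{Re}z\le4\epsilon L^{-\gamma},\ |\operatorname{Im}z|\le2\delta\operatorname{Re}z\}.$$
The first lemma is a virial argument in the spirit of [BCD, Wa].

**Lemma 4.** If $\epsilon,\delta$ are small, $L\ge2R_0$ and $z\in\Sigma_L$, then $\widetilde{\mathcal R}(z)=(H_L+W-z)^{-1}$ exists and has norm at most $C/|z|$.

*Proof.* We have
$$H_L=-h^2\nabla\cdot M\nabla+h^2b\cdot\nabla+V_h(e^{i\theta g(|x|/L)}x).$$
Here $M=I+O(\theta)$, and $M=e^{-2i\theta}I$ outside $B_{2L}$. The vector field $b$ is $O(1/L)$ and vanishes outside $A(L,2L)$.

Let $f=(H_L+W-z)u$ and $N=\|f\|\|u\|$. Let $\mathcal I$ and $\mathcal J$ be the integrals of $h^2|\nabla u|^2+\langle x\rangle^{-\gamma}|u|^2$ over $B_{2L}$ and over its complement.

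Take a cutoff $\zeta$ equal to $1$ on $B_{2L}$, supported in $B_{3L}$, with $|\nabla\zeta|\le C/L$. On $B_{3L}$ we have $L^{-1}\le C\langle x\rangle^{-\gamma/2}$. Hence the terms containing $b$ or $\nabla\zeta$ in $\langle f,\zeta^2u\rangle$ are $O(h)(\mathcal I+\mathcal J)$. For small $\epsilon$, taking the real part and using (2) gives
$$\mathcal I\le CN+Ch(\mathcal I+\mathcal J).$$
The imaginary part and the modulus of $\langle f,u\rangle$ give
$$\mathcal J\le C(N+\mathcal I+|\operatorname{Im}z|\|u\|^2),\qquad |z|\|u\|^2\le N+C(\mathcal I+\mathcal J).$$
Thus $\mathcal I+\mathcal J\le CN+C(h+\delta)(\mathcal I+\mathcal J)$. For small $h$ and $\delta$ we obtain $|z|\|u\|^2\le CN$. The operator has index zero, so it is invertible. ∎

The second lemma is an Agmon estimate.

**Lemma 5.** Let $\epsilon$ be small, $L\ge8R_0$ and $\operatorname{Re}z\le4\epsilon L^{-\gamma}$. If $(H-z)u=0$ in $A(L/8,L)$, then
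$$\|u\|_{H^1(A(L/4,L/2))}\le e^{-cL^a/h}\|u\|_{L^2(A(L/8,L))}.$$

*Proof.* Take $\phi_0\in C_c^\infty((1/8,1);[0,1])$ equal to $1$ on $[1/4,1/2]$. Put $\zeta=\exp(\tau L^a\phi_0(|x|/L)/h)-1$. Integration by parts gives
$$h^2\|\nabla(\zeta u)\|^2+\int(V_h-\operatorname{Re}z)\zeta^2|u|^2=h^2\int|\nabla\zeta|^2|u|^2\le C\tau^2L^{-\gamma}\int_{A(L/8,L)}(\zeta^2+1)|u|^2.\tag{3}$$
On the annulus, $V_h-\operatorname{Re}z\ge cL^{-\gamma}$. For a small fixed $\tau>0$, the $\zeta^2$ term on the right is absorbed by the left side. The result follows because $\zeta=e^{\tau L^a/h}-1$ on $A(L/4,L/2)$. ∎

## 3. Comparison with the Dirichlet problem

We prove Theorem 1, except for the lower bound in (c). The gluing of resolvents is classical for shape resonances [CDKS, HS]. What matters here is its uniformity in $L$.

Let $L\ge L_*\ge128R_0$. Take a cutoff $\chi=\chi_0(x/L)$ equal to $1$ on $B_{L/4}$ and supported in $B_{L/2}$. Put $\tilde\chi(x)=\chi(8x)$.

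**Step 1: the Dirichlet spectrum.** For $u=fe^{-F/h}\in H_0^1(B_L)$,
$$\langle Hu,u\rangle=h^2\int|\nabla f|^2e^{-2F/h}.$$
Taking $f=\chi$ gives $0<\lambda_0(L)\le e^{-cL^a/h}$, if $L_*$ is large.

If $\int_{B_{R_0}}f\,dx=0$, Poincaré's inequality gives $\langle Hu,u\rangle\ge e^{-C/h}\|u\|^2_{L^2(B_{R_0})}$. We also have $\langle Hu,u\rangle\ge cL^{-\gamma}\|u\|^2-C\|u\|^2_{L^2(B_{R_0})}$. By the min–max principle,
$$\lambda_1(L)\ge L^{-\gamma}e^{-C/h}.\tag{4}$$
Comparison with the Laplacian on a cube shows that $D_L$ has at most $C(L/h)^d$ eigenvalues below $1$.

Put $\eta=e^{-c_1L^a/h}$. Choose $c_1>0$ so small that $\lambda_0(L)\le\eta^{10}$ and that the factor in Lemma 5, at both scales $L$ and $L/8$, is at most $\eta^{10}$.

Let $\varphi$ be a normalised eigenfunction with eigenvalue $\lambda\le4\epsilon L^{-\gamma}$. Lemma 5 gives $(D_L-\lambda)(1-\tilde\chi)\varphi=O(\eta^{10})$. Since $V_h-\lambda\ge cL^{-\gamma}$ on $A(R_0,L)$,
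$$\|(1-\tilde\chi)\varphi\|\le CL^\gamma\eta^{10}.\tag{5}$$

**Step 2: a parametrix.** Let $z\in\Sigma_L$ be at distance at least $\eta^2$ from the spectrum of $D_L$. With $J=\mathbf 1_{B_{L/8}}$, set
$$G(z)=\chi(D_L-z)^{-1}J+(1-\tilde\chi)\widetilde{\mathcal R}(z)(1-J).$$
Since $\lambda_0\le\eta^{10}$, we have $|z|\ge\eta^2/2$. Both resolvents are therefore $O(\eta^{-2})$. By Lemma 5,
$$(H_L-z)G(z)-I=[H,\chi](D_L-z)^{-1}J-[H,\tilde\chi]\widetilde{\mathcal R}(z)(1-J)=O(\eta^8).$$
So $H_L-z$ is surjective, hence invertible, and
$$(H_L-z)^{-1}=G(z)+O(\eta^6).\tag{6}$$
In particular, every resonance in $\Sigma_L$ is at distance less than $\eta^2$ from an eigenvalue of $D_L$.

**Step 3: proof of (a).** Let $z\in\Sigma$ be a resonance. We may assume that $E=\operatorname{Re}z$ is below a small fixed constant. Take $L=E^{-1/(2\gamma)}$. Then $L\ge L_*$, $z\in\Sigma_L$ and $\eta\le E/4$. The eigenvalue close to $z$ cannot be $\lambda_0$. By (4), $2E\ge E^{1/2}e^{-C/h}$, which proves (a).

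**Step 4: proof of (b).** By (a) and (4), we can enlarge $L_*$ so that $\lambda_1(L)$ and the real parts of all resonances in $\Sigma$ are at least $2\eta$.

Let $I$ be a connected component of $\bigcup_{k\ge1}[\lambda_k-\eta^2,\lambda_k+\eta^2]$ that meets $(0,2\epsilon L^{-\gamma}]$. Its length is at most $C(L/h)^d\eta^2\le\eta/2$. The rectangle $I+i[-\eta^2,\eta^2]$ lies in $\Sigma\cap\Sigma_L$, and (6) holds on its boundary.

Let $\Pi$ and $\Pi_D$ be the Riesz projections of $H_L$ and $D_L$ for this rectangle, the latter extended by zero outside $B_L$. Since $\widetilde{\mathcal R}$ is holomorphic in the rectangle, integrating (6) and using (5) gives
$$\Pi=\chi\Pi_DJ+O(\eta^6)=\Pi_D+O(\eta^6).\tag{7}$$
Projections at distance less than $1$ have the same rank. So each rectangle contains equally many resonances and Dirichlet eigenvalues. By Step 2, $\Sigma$ contains no other resonances with real part at most $2\epsilon L^{-\gamma}$. Counting from the left gives $|z_k-\lambda_k(L)|\le\eta$ in the stated range.

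**Step 5: the upper bound in (c).** Take $E_0\le\epsilon L_*^{-\gamma}$ and apply (b) with $L=(\epsilon/E)^{1/\gamma}$. Since $\lambda_k(L)$ is real, $|\operatorname{Im}z|\le\exp(-cE^{-\kappa}/h)$. ∎

We record a consequence. Fix $L\ge L_*$, and let $H_Lu=zu$ with $\|u\|=1$, $z\in\Sigma$ and $\operatorname{Re}z\le\epsilon L^{-\gamma}$. By (5) and (7), $u$ is $O(\eta^6)$ in $L^2(|x|>L/16)$. Applying Lemma 5 at finitely many scales between $8R_0$ and $L$, we get
$$\|u\|_{L^2(|x|>2R_0)}+\|u\|_{H^1(A(2R_0,4R_0))}\le e^{-c/h}.\tag{8}$$

## 4. The lower bound on the width

We first recall a classical unique continuation estimate. For fixed $R_1>0$ and $|z|\le2$,
$$\|u\|_{H^1(B_{3R_1})}\le e^{C_1/h}\big(\|(H-z)u\|_{L^2(B_{4R_1})}+\|u\|_{L^2(A(3R_1,4R_1))}\big).\tag{9}$$

To prove it, put $t=x_1+4R_1+1$. Then $e^{\tau t^2/2h}(H-z)e^{-\tau t^2/2h}=P_1+P_2$, where
$$P_1=H-\operatorname{Re}z-\tau^2t^2,\qquad P_2=h\tau(2t\partial_1+1)-i\operatorname{Im}z$$
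are symmetric and antisymmetric respectively. For large fixed $\tau$, on functions supported in $B_{4R_1}$,
$$(P_1+P_2)^*(P_1+P_2)\ge[P_1,P_2]=h\tau(-4h^2\partial_1^2+4\tau^2t^2-2t\partial_1V_h)\ge h(1-h^2\partial_1^2).$$
Such functions therefore satisfy $\|u\|\le e^{C/h}\|(H-z)u\|$. Cutting off inside $A(3R_1,4R_1)$ and using interior elliptic estimates gives (9).

Next we prove Burq's resolvent bound with the dependence on the energy that we need. We use the spherical energy method, as in Datchev [Da], with weights adapted to the length $E^{-1/\gamma}$.

**Proposition 6.** For $0<E\le1$ and $0<s\le1$,
$$\big\|\mathbf 1_{B_{2R_0}}(H-E-is)^{-1}\mathbf 1_{B_{2R_0}}\big\|\le\exp(CE^{-\kappa}/h).$$

*Proof.* Put $R_1=2R_0$. Let $f$ be supported in $B_{R_1}$, and set $u=(H-E-is)^{-1}f$ and $X=\|u\|_{H^1(B_{3R_1})}$.

*The weights.* We will choose a large constant $\tau$, and then a large constant $K$. Let $T=(K/E)^{1/\gamma}\ge4R_1$ and $y=(r/T)^\gamma$. On $r\ge R_1$ define
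$$w=r^2(1+y)^{-2/\gamma},\qquad \phi'=\tau r^{-\gamma/2}(1-g(r/T)),\qquad\phi(R_1)=0.$$
Then $w\le T^2$, $rw'/w=2/(1+y)$ and $0\le\phi\le C\tau T^a$. With $c_d=(d-1)(d-3)/4$, put
$$N=E+\phi'^2-h\phi''-V_h-h^2c_dr^{-2}.$$
Primes denote radial derivatives. Since $r^\gamma E=Ky$,
$$\frac{r^{1+\gamma}(wN)'}{w}=r^\gamma\Big(\frac{2N}{1+y}+rN'\Big)\ge\begin{cases}\dfrac{2(K-\tau^2)y}{1+y}+(2-\gamma)\tau^2-C\tau,&r\le T,\\[2mm] K-C\tau^2,&r\ge T,\end{cases}$$
where $C$ is independent of $\tau\ge1$, $K$ and $E$. For large $\tau$ and $K\gg\tau^2$, we get
$$(wN)'\ge wr^{-1-\gamma}.\tag{10}$$

*The energy identity.* Let $\zeta=g(r/R_1)$. Regard $v=e^{\phi/h}r^{(d-1)/2}\zeta u$ as a function of $r$ with values in $L^2(\mathbb S^{d-1})$, whose norm we write as $|\cdot|$. With $\Lambda=-\Delta_{\mathbb S^{d-1}}\ge0$,
$$-h^2v''+2h\phi'v'+(h^2r^{-2}\Lambda-N-is)v=k,\qquad k=e^{\phi/h}r^{(d-1)/2}[H,\zeta]u.$$
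Set $\mathcal E=|hv'|^2+\langle(N-h^2r^{-2}\Lambda)v,v\rangle$. Differentiating and using the equation gives
$$(w\mathcal E)'=\Big(w'+\frac{4w\phi'}h\Big)|hv'|^2+\Big(\frac{2w}r-w'\Big)\frac{h^2}{r^2}\langle\Lambda v,v\rangle+\langle(wN)'v,v\rangle-2w\operatorname{Re}\langle k+isv,v'\rangle.$$
The first two terms are nonnegative. The function $w\mathcal E$ vanishes at $R_1$, and it is integrable because $u\in H^2$. By (10),
$$\int wr^{-1-\gamma}|v|^2\,dr\le2\int w(|k|+s|v|)|v'|\,dr.\tag{11}$$

*Conclusion.* Since $k$ is supported in $[R_1,2R_1]$, its contribution to (11) is at most $C_\tau h^{-1}e^{2\phi(2R_1)/h}X^2$.

Pairing the equation for $u$ with $u$ gives $s\|u\|^2\le\|f\|X$, and then $s\|u\|_{H^1}^2\le Ch^{-2}\|f\|X$. So the term containing $s$ in (11) is at most $e^{C_\tau T^a/h}\|f\|X$.

Restrict the left side of (11) to $[3R_1,4R_1]$. Since $\phi(3R_1)-\phi(2R_1)\ge c\tau$, we find
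$$\|u\|^2_{L^2(A(3R_1,4R_1))}\le C_\tau h^{-1}e^{-2c\tau/h}X^2+e^{C_\tau T^a/h}\|f\|X.$$
Choose $\tau$ with $c\tau>C_1+1$ and insert this in (9). The $X^2$ term is absorbed, so $X\le e^{CT^a/h}\|f\|$. Finally, $T^a=K^\kappa E^{-\kappa}$. ∎

**End of the proof of Theorem 1.** Let $z$ be a resonance as in (c). Take $L=L_*$ and $0<s<\delta E$. Write $\mathcal R=(H_L-E-is)^{-1}$ and $\widetilde{\mathcal R}=\widetilde{\mathcal R}(E+is)$. The resolvent identity gives
$$\mathcal R=\widetilde{\mathcal R}+\widetilde{\mathcal R}W\widetilde{\mathcal R}+\widetilde{\mathcal R}(W\mathcal RW)\widetilde{\mathcal R}.$$
Moreover $W\mathcal RW=W(H-E-is)^{-1}W$. By Lemma 4 and Proposition 6,
$$|z-E-is|^{-1}\le\|\mathcal R\|\le\exp(CE^{-\kappa}/h).$$
Let $s\to0$ and recall that $\operatorname{Im}z\le0$. ∎

## 5. Proof of Corollary 2

We use the following known theorem [BGK, HKN, HHS]; see [Mi, §2] for this formulation.

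> Let $F^\sharp$ be a Morse function with $n+1$ local minima. Suppose that $|\nabla F^\sharp|\ge c$, $|(F^\sharp)''|\le C|\nabla F^\sharp|^2$ and $F^\sharp\ge c|x|$ outside a compact set. Then, for some $c'>0$, the spectrum of its Witten Laplacian $H^\sharp$ in $[0,c'h]$ consists of $n+1$ eigenvalues. They are $\lambda_0^\sharp=0$ and $\lambda_j^\sharp\asymp he^{-2S_j/h}$. Under (G), $\lambda_j^\sharp$ is given by the right side of (1).

Fix $L\ge L_*$ so large that $\eta\le e^{-(2S_1+1)/h}$. Put $F^\sharp=\Phi\circ F$, where $\Phi$ is smooth, $\Phi'>0$, $\Phi(t)=t$ for $t\le\sup_{B_L}F$, and $\Phi(t)=t^{2/a}$ for large $t$.

Interior estimates for the Poisson equation on balls of radius $|x|/4$ give $|F''|=O(|x|^{-\gamma})=O(|\nabla F|^2)$ at infinity. So $F^\sharp$ satisfies the hypotheses above. It has the same critical points, critical values, Hessians and depths as $F$.

The min–max principle gives $\lambda_k(L)\ge\lambda_k^\sharp$ for $k\le n$, and $\lambda_{n+1}(L)\ge c'h$.

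The potential of $H^\sharp$ is bounded below by a positive constant outside $B_{R_0}$. Hence Lemma 5 and the proof of (5) apply to its first $n+1$ eigenfunctions. After multiplication by $\chi$, these are orthonormal and solve the Dirichlet eigenvalue equations, both up to $O(\eta^{10})$. Therefore $\lambda_k(L)\le\lambda_k^\sharp+\eta$ for $k\le n$.

Theorem 1(b) now gives $|z_j-\lambda_j^\sharp|\le2\eta$ for $1\le j\le n$. It also excludes further resonances in $\Sigma$ with real part at most $c'h/2$. Theorem 1(c) gives the widths. ∎

## 6. Radial tails: a formula for the width

Assume from now on that $F$ is radial for $r\ge R_0$. Fix $L\ge L_*$; constants may now depend on $L$. Let $H_Lu=zu$ with $\|u\|=1$, $z\in\Sigma$ and $E=\operatorname{Re}z$ small. Let $r_0\in[3R_0,4R_0]$.

For the spherical harmonics of degree $\ell$ (with $\ell\in\{0,1\}$ if $d=1$), put
$$\mu_\ell=\ell(\ell+d-2)+c_d,\qquad Q_\ell(r)=V_h(r)+h^2\mu_\ell r^{-2}-E,$$
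$$I_\ell=\int_{r_0}^\infty(Q_\ell)_+^{1/2}\,dr,\qquad t_\ell=Q_\ell(r_0)^{1/2}e^{-2I_\ell/h}.$$
Let $v_\ell(r)\in L^2(\mathbb S^{d-1})$ be the component of degree $\ell$ of $v=r^{(d-1)/2}u$.

**Proposition 7.** Uniformly in $z$ and $r_0$,
$$-\operatorname{Im}z=(1+O(h))\,h\sum_\ell t_\ell\,|v_\ell(r_0)|^2.$$

The proof uses the Liouville–Green theorem with error bounds [Ol, Ch. 6, Thm. 11.1], in the following form.

> Let $Q$ be holomorphic and nonvanishing on a simply connected domain containing a ray, and let $\xi=\int Q^{1/2}dr$. Then $h^2\psi''=Q\psi$ has a holomorphic solution $\psi=Q^{-1/4}e^{-\xi/h}(1+\varepsilon)$ with
> $$|\varepsilon(r)|,\ |hQ^{-1/2}\varepsilon'(r)|\le e^{\mathcal V}-1,\qquad\mathcal V=h\int\big|Q^{-1/4}(Q^{-1/4})''\big|\,|dr|.$$
> The integral, assumed finite, is taken along any path from $r$ to infinity that eventually follows the ray and along which $\operatorname{Re}\xi$ is nondecreasing.

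We apply this on complex paths that avoid the turning point. That choice makes the errors uniform in $\ell$.

*Proof of Proposition 7.* Write $Q=Q_\ell$ and $Y=|r|^{-\gamma}+h^2\ell(\ell+d-2)|r|^{-2}$. In the sector $|r|\ge2R_0$, $0\le\arg r\le\theta$, (2) gives
$$\operatorname{Re}Q+E\ge cY,\qquad-\operatorname{Im}Q\ge c(\arg r)Y,\qquad|Q+E|+|rQ'|+|r^2Q''|\le CY.$$
On the real axis $Q$ is strictly decreasing. So it has exactly one zero in the sector, and that zero is real. Off this zero, choose the branch with $\arg Q^{1/2}\in[-\pi/2,0]$. Put $\xi=\int_{r_0}^rQ^{1/2}$, and let $\psi$ be the solution attached to the ray $\arg r=\theta$.

Let $\Gamma_s=\{te^{i\theta g(t/s)}:t\ge r_0\}$. Since $\theta$ is small, the tangent to this curve has argument in $[0,\pi/4]$. Thus $\operatorname{Re}\xi$ is nondecreasing along it.

*Estimates on $\Gamma_L$.* For $|r|\le2L$ we have $\operatorname{Re}Q\ge cY$, because $E$ is small. For $|r|\ge2L$ we have $-\operatorname{Im}Q\ge cY$. Hence $|Q|\ge cY$ on $\Gamma_L$, and
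$$\mathcal V\le Ch\int|r|^{-2}Y^{-1/2}|dr|\le Ch\int|r|^{-1-a}|dr|=O(h).$$
On both parts of the curve, $\operatorname{Re}(Q^{1/2}dr)\ge c|r|^{-\gamma/2}|dr|$. Also $|Q(r_0)/Q(r)|\le C|r|^2$. Uniformly in $\ell$, we obtain
$$|\psi(r_0)|^2=Q(r_0)^{-1/2}(1+O(h)),\qquad\Big|\frac{\psi(r)}{\psi(r_0)}\Big|\le C|r|^{1/2}e^{-c(|r|^a-r_0^a)/h}\quad\text{on }\Gamma_L.\tag{12}$$
The derivative $\psi'$ also tends to zero along $\Gamma_L$.

*The flux.* For large real $s$, use the part of $\Gamma_s$ that starts at $s$. There $|Q|\ge E/2\ge Y$, so $\mathcal V=O(hs^{-a})$. As $s\to+\infty$, it follows that
$$h\psi'(s)/\psi(s)\to i\sqrt E,\qquad|\psi(s)|^2\to E^{-1/2}e^{-2I_\ell/h}.$$
Here $\operatorname{Re}\xi(s)=I_\ell$ by Cauchy's theorem. As a solution of the equation, $\psi$ extends through the turning point, and $\operatorname{Im}(\bar\psi\psi')$ is constant on the real axis. Therefore
$$h\operatorname{Im}\frac{\psi'(r_0)}{\psi(r_0)}=(1+O(h))\,t_\ell.\tag{13}$$

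*Comparison with the resonant state.* Along $\Gamma_L$ we have $h^2v_\ell''=(Q+E-z)v_\ell$. Integrating the derivative of the Wronskian of $v_\ell$ and $\psi$, and using (12), gives
$$h^2v_\ell'(r_0)-h^2\frac{\psi'(r_0)}{\psi(r_0)}v_\ell(r_0)=(z-E)\int_{\Gamma_L}v_\ell\,\frac{\psi}{\psi(r_0)}\,dr=O\big(|\operatorname{Im}z|\,\|v_\ell\|_{L^2(\Gamma_L)}\big).$$
Green's formula in $B_{r_0}$, (13) and the Cauchy–Schwarz inequality now give
$$\begin{aligned}-\operatorname{Im}z\,\|u\|^2_{L^2(B_{r_0})}&=h^2\sum_\ell\operatorname{Im}\int_{\mathbb S^{d-1}}v_\ell'(r_0)\overline{v_\ell(r_0)}\\&=(1+O(h))\,h\sum_\ell t_\ell|v_\ell(r_0)|^2+O\big(|\operatorname{Im}z|\,|v(r_0)|\big).\end{aligned}$$
By (8) and the trace theorem, both $|v(r_0)|$ and $1-\|u\|_{L^2(B_{r_0})}$ are $O(e^{-c/h})$. ∎

**Lemma 8.** The following hold.

1. $t_\ell\le t_0$ for all $\ell$.
2. If $K$ is fixed, $\ell\le K/h$ and $E\ge e^{-C/h}$, then $I_\ell=\mathcal A(E)+O(1)$.
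3. If $\ell$ is fixed and $E=o(h)$, then
$$t_\ell\,r_0^{d-1}e^{-2F(r_0)/h}=(1+o(1))\,\tfrac12\sqrt E\,\rho(E)^{d-1}e^{-2\mathcal A(E)/h}.$$

*Proof.* Let $y=Q_\ell(r_0)^{1/2}-Q_0(r_0)^{1/2}\ge0$. On $[r_0,2r_0]$,
$$Q_\ell^{1/2}-Q_0^{1/2}=\frac{Q_\ell-Q_0}{Q_\ell^{1/2}+Q_0^{1/2}}\ge cy.$$
Since $Q_\ell\ge Q_0$ on $[r_0,\infty)$, we get $t_\ell/t_0\le(1+Cy)e^{-cy/h}\le1$. This proves the first claim.

Write $Q_\ell=q+q_1$, with $q=p^2-E$ and $q_1=-h\Delta F+h^2\mu_\ell r^{-2}$. By (H),
$$|q|\ge c|r^{-\gamma}-R^{-\gamma}|,\qquad\Delta F=p'+(d-1)p/r=O(r^{-\gamma-a}).$$
So $|q_1|\le Cb\,r^{-\gamma-a}$, where $b=h+h^2|\mu_\ell|$.

For real numbers $q\ne0$ and $q_1$,
$$\Big|(q+q_1)_+^{1/2}-q_+^{1/2}-\tfrac12q_1|q|^{-1/2}\mathbf 1_{q>0}\Big|\le C|q_1|^{5/4}|q|^{-3/4}.$$
When $|q_1|\le|q|/2$, this follows from Taylor's formula. Otherwise, each term on the left is bounded by the right side.

The integral of the right side over $[r_0,\infty)$ is at most
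$$Cb^{5/4}\int_{r_0}^\infty r^{-1-a/4}\,|1-(r/R)^\gamma|^{-3/4}\,dr\le Cb^{5/4},$$
uniformly in $R$. Similarly, $\int_{r_0}^Rr^{-2}q^{-1/2}dr\le C$. Hence
$$I_\ell=\int_{r_0}^R\sqrt q\,dr-\frac h2\int_{r_0}^R\frac{\Delta F}{\sqrt q}\,dr+O\big(b^{5/4}+h^2|\mu_\ell|\big).\tag{14}$$

The first integral in (14) is $\mathcal A(E)-F(r_0)+O(E)$. The second is $O(\log R)$, which is $O(1/h)$ when $E\ge e^{-C/h}$. This proves the second claim.

For fixed $\ell$, the remainder in (14) is $O(h^{5/4})$. Moreover,
$$\int_{r_0}^R\frac{\Delta F}{\sqrt q}\,dr=-\operatorname{arcosh}\frac{p(r_0)}{\sqrt E}+(d-1)\log\frac{\rho(E)}{r_0}+O(E).$$
The third claim follows, since $Q_\ell(r_0)^{1/2}\to p(r_0)$ and $e^{-\operatorname{arcosh}x}\sim1/(2x)$ as $x\to\infty$. ∎

**Proof of Theorem 3(a).** Take $L=L_*$. By Theorem 1(a), $E\ge e^{-C/h}$. Proposition 7 and Lemma 8 give
$$|\operatorname{Im}z|\le Ct_0\le e^{(C-2\mathcal A(E))/h}.$$

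For the reverse inequality, (8) and (9) with $R_1=R_0$ give $\|u\|_{L^2(A(3R_0,4R_0))}\ge e^{-C/h}$.

Let $u_>$ be the sum of the components of $u$ of degree $\ell>K/h$. It solves $(H-z)u_>=0$ in $A(R_0,8R_0)$. Apply (3) to $u_>$ at scale $8R_0$. The angular part of $h^2\|\nabla(\zeta u_>)\|^2$ is at least $cK^2\|\zeta u_>\|^2$, so we may take $\tau$ proportional to $K$. This gives
$$\|u_>\|_{L^2(A(3R_0,4R_0))}\le Ce^{-cK/h}.$$

For a large fixed $K$, there is therefore an $r_0\in[3R_0,4R_0]$ with $\sum_{\ell\le K/h}|v_\ell(r_0)|^2\ge e^{-C/h}$. Proposition 7 at this $r_0$ and Lemma 8(2) give $|\operatorname{Im}z|\ge e^{-(C+2\mathcal A(E))/h}$. ∎

## 7. The prefactor

Assume (G), fix $j\in\{1,\dots,n\}$, and fix a large $L$. Let $\varphi_k$ be real normalised eigenfunctions of $D_L$. By Section 5, $\lambda_k=\lambda_k(L)\asymp he^{-2S_k/h}$ for $1\le k\le n$, and $\lambda_{n+1}\ge ch$. Put
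$$Z_k=(\pi h)^{d/2}(\det F''(m_k))^{-1/2}e^{-2F(m_k)/h}.$$

The description of eigenfunctions by hitting probabilities goes back to [FW, BGK]. We prove the pointwise version that we need.

**Lemma 9.** For a suitable sign of $\varphi_j$, the function $Z_j^{1/2}e^{F/h}\varphi_j$ is bounded uniformly in $h$. At each point of $B_L$ in the basin of attraction of $m_k$, it equals $P_{jk}+o(1)$.

*Proof.* Let $f$ be the multiple of $e^{F/h}\varphi_j$ with $\sup|f|=1$ and $f(m_j)\ge0$. Then $\mathcal Lf=-(\lambda_j/h)f$. For an integrable stopping time $T$ not exceeding the exit time from $B_L$, Itô's formula gives
$$|f(x)-\mathbb E_xf(X_T)|\le(\lambda_j/h)\,\mathbb E_xT.\tag{15}$$

*Step 1: $f(x)-f(m_k)\to0$, uniformly on compact subsets of the basin of $m_k$ in $B_L$.*

Drive the diffusions started at $x$ and at $m_k$ by the same Brownian motion, up to time $t_h=C'\log(1/h)$. With probability $1-o(1)$, the oscillation of $\sqrt{2h}B$ on every unit interval up to $t_h$ is below any prescribed positive constant.

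On this event, Gronwall's lemma and the contraction of the gradient flow in $N_k$ show that both paths stay in $B_L$, and that they stay in $N_k$ after a fixed time. Since $F$ is uniformly convex on $N_k$, their distance at time $t_h$ is at most $h^2$ if $C'$ is large.

Interior estimates on balls of radius $h$ give $|\nabla f|\le C/h$ on $N_k$. The claim follows from (15), with $T$ the minimum of $t_h$ and the exit time.

*Step 2: $f(m_k)\to0$ for $k<j$.*

Set $S_0=S_1+1$ and $S_{n+1}=0$. Choose $\sigma>0$ much smaller than all the gaps $S_k-S_{k+1}$. For $0\le k\le n$, let $\mathcal C_k$ be the component of $\{F<F(m_k)+S_k\}$ containing $m_k$. It lies in $B_L$ for large $L$, and $m_k$ is the only point where $F$ attains its minimum on $\mathcal C_k$.

Take $\chi_k\in C_c^\infty(\mathcal C_k;[0,1])$ equal to $1$ on $\mathcal C_k\cap\{F\le F(m_k)+S_k-\sigma\}$. By symmetry of $\mathcal L$,
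$$\lambda_j\int f\chi_ke^{-2F/h}=-h\int f(\mathcal L\chi_k)e^{-2F/h}=O\big(e^{-2(F(m_k)+S_k-\sigma)/h}\big).$$
By Step 1 and Laplace's method, the left side is $\lambda_jZ_k(f(m_k)+o(1))$. For $k<j$ we have $S_k-\sigma>S_j$, and the claim follows.

*Step 3: $\|\varphi_k\|_{L^2(B_L\setminus N_k)}\to0$ for $k\le n$.*

Let $e_k$ be $\chi_ke^{-F/h}$, normalised in $L^2$. It concentrates at $m_k$, so the $e_k$ are asymptotically orthonormal. Also
$$\langle He_k,e_k\rangle\le e^{-2(S_k-2\sigma)/h}=o(\lambda_{k+1}).$$
So $e_k$ is within $o(1)$ of the span of $\varphi_0,\dots,\varphi_k$. By induction on $k$, $\varphi_k=\pm e_k+o(1)$.

*Step 4: the hitting time.*

Let $\mathcal O=B_L\setminus(N_0\cup\dots\cup N_j)$, and let $T$ be the exit time from $\mathcal O$. By Step 3, unit vectors supported in $\mathcal O$ are uniformly almost orthogonal to $\varphi_0,\dots,\varphi_j$. Thus the Dirichlet realisation of $H$ in $\mathcal O$ satisfies $H_{\mathcal O}\ge\lambda_{j+1}/2$.

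The Feynman–Kac formula gives $\|e^{-H_{\mathcal O}/h}\|_{L^2\to L^\infty}\le e^{C/h}$. For $t\ge1$,
$$\mathbb P_x(T>t)=e^{F(x)/h}\big(e^{-tH_{\mathcal O}/h}e^{-F/h}\big)(x)\le e^{C/h}e^{-(t-1)\lambda_{j+1}/2h}.$$
Integrating the minimum of this bound and $1$ gives $\sup_x\mathbb E_xT\le1+C/\lambda_{j+1}$. This is $o(h/\lambda_j)$, and it is at most $e^{2S_1/h}$ for small $h$.

Now use (15), Steps 1 and 2, and the vanishing of $f$ on $\partial B_L$. Uniformly in $x\in B_L$,
$$f(x)=f(m_j)\,\mathbb P_x(X_T\in N_j)+o(1).$$
Since $\sup|f|=1$, this forces $f(m_j)\to1$. By Steps 1 and 3, $\|fe^{-F/h}\|^2\sim Z_j$. Hence $Z_j^{1/2}e^{F/h}\varphi_j=(1+o(1))f$.

*Step 5: removing the boundary.*

It remains to show that $\mathbb P_{m_k}(X_T\in N_j)=P_{jk}+o(1)$. The difference is at most $\mathbb P_{m_k}(|X_T|=L)$.

We have $\mathcal Le^{F/h}=-h^{-1}V_he^{F/h}$, which is negative outside $B_{R_0}$. So Itô's formula gives
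$$e^{F(L)/h}\,\mathbb P_{m_k}(|X_T|=L)\le e^{C_2/h}(1+\mathbb E_{m_k}T),$$
with $C_2$ independent of $L$. The probability tends to zero once $F(L)>C_2+2S_1$. ∎

**Proof of Theorem 3(b).** Take $r_0=3R_0$, and let $u$ be a normalised eigenfunction of $H_L$ for $z_j$. For large $L$, the eigenvalue $\lambda_j$ is at distance much greater than $\eta$ from the other eigenvalues. So $\Pi_D$ in (7) has rank one. After a change of phase, $u=\varphi_j+O(\eta)$ in $L^2$.

In $B_L$ we have $(H-\lambda_j)(u-\varphi_j)=(z_j-\lambda_j)u=O(\eta)$. Interior estimates and the trace theorem show that $u-\varphi_j=O(\eta/h)$ in $L^2(\partial B_{r_0})$. For large $L$, this error is $o(Z_j^{-1/2}e^{-F(r_0)/h})$.

The sets $\Theta_k$ cover the sphere up to a null set. Indeed, the rays $\{r\omega:r\ge R_0\}$ in the remaining directions lie in stable manifolds of critical points that are not minima, and these have measure zero. By Lemma 9 and dominated convergence,
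$$v(r_0)=r_0^{(d-1)/2}Z_j^{-1/2}e^{-F(r_0)/h}\Big(\sum_kP_{jk}\mathbf 1_{\Theta_k}+o(1)\Big)\quad\text{in }L^2(\mathbb S^{d-1}).$$

Consider the operator that multiplies harmonics of degree $\ell$ by $t_\ell/t_0$. By Lemma 8, it is a contraction and converges strongly to the identity as $h\to0$. The functions $\sum_kP_{jk}\mathbf 1_{\Theta_k}$ stay in a bounded subset of a fixed finite-dimensional space, and have squared norm $\Omega_j$. Proposition 7 therefore gives
$$-\operatorname{Im}z_j=(\Omega_j+o(1))\,hZ_j^{-1}\,t_0\,r_0^{d-1}e^{-2F(r_0)/h}.$$
Substituting Lemma 8(3) and the value of $Z_j$ completes the proof. ∎
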